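# A short proof of the martingale-type characterisation of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru and Woessner characterised the Gaussian free field (GFF) by a martingale-type decomposition in balls. Their proof shows that a resampling dynamics converges to the stochastic heat equation. We give a short static proof, based on a partition of unity and one Taylor expansion. It shows that on any bounded domain such a field is a multiple of the GFF plus an independent harmonic field. We also determine when their boundary condition removes the harmonic part. This requires a property of the domain that the original proof uses without stating, and without which the theorem is false.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^d$, $d\ge2$, be bounded, open and connected, and let $\mathcal D=C_c^\infty(D)$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $|f|_\infty$ for the supremum norm of a function.

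Let $G$ be the Green operator of $D$. Thus $Gf\in H_0^1(D)$ satisfies $\int\nabla Gf\cdot\nabla g=\int fg$ for all $g\in H^1_0(D)$. The GFF is the centred Gaussian process on $\mathcal D$ with covariance $\int f\,Gg$.

A sequence of nonnegative functions $p_n\in C_c^\infty(U)$ is *admissible* in a domain $U$ if:

- the masses $\int p_n$ are bounded;
- each compact subset of $U$ meets $\operatorname{supp}p_n$ for only finitely many $n$;
- for some $M$ and all $n$, we have $p_n(x)\le Mp_n(y)$ whenever $\operatorname{dist}(x,\partial U)=\operatorname{dist}(y,\partial U)$.

A random or deterministic distribution $T$ has *zero boundary values* in $U$ if $\|T(p_n)\|_2\to0$ for every admissible sequence. This is [AW, Definition 1.3].

Let $h$ be a random distribution on $D$, and let $B$ be an open ball with $\overline B\subset D$. As in [AW], the information outside $B$ is
$$\mathcal F_B=\bigcap_V\sigma\big(h(f):f\in C_c^\infty(V)\big),$$
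where $V$ ranges over the open subsets of $D$ containing $D\setminus B$. All $\sigma$-algebras are completed. We consider the following hypotheses.

**(A)** For every such ball $B=B(x,\varepsilon)$, we have $h=h^B+\varphi^B$, where $\varphi^B$ is a harmonic function in $B$ and, for all $f\in\mathcal D$:

- **(A1)** $\mathbb E[h^B(f)\mid\mathcal F_B]=0$, and $\mathbb E[h^B(f)^2\mid\mathcal F_B]$ is deterministic;
- **(A2)** $\|h^B(f)\|_4\le C_x\,\varepsilon^{1+d/2}|f|_\infty$, with $C_x$ bounded on compact subsets of $D$;
- **(A3)** $h^B$ has zero boundary values in $B$.

**(B)** $\|h(f)\|_2\le C|f|_\infty$ for all $f\in\mathcal D$.

**(C)** $h$ has zero boundary values in $D$.

### Previous results

Berestycki, Powell and Ray characterised the planar GFF by conformal invariance and the domain Markov property. They first assumed four moments [BPR1], and then only $1+\epsilon$ moments [BPR2]. Aru and Powell [AP] treated the unit ball in all dimensions $d\ge2$, assuming that $h^B$ is an independent rescaled copy of $h$.

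Aru and Woessner removed independence and exact scaling. Their main theorem [AW, Theorem 1.4] states that, on a domain that is regular for the Dirichlet problem, $h$ is a multiple of the GFF. Its hypotheses include (A), (B) and (C), together with two conditions that we do not need:

- (B) holds with the $L^4$ norm;
- $\varepsilon^{-d-2}\,\mathbb E[h^{B(x,\varepsilon)}(f)^2]\to a(x)^2f(x)^2$ locally uniformly, for some positive function $a$.

Theirs is the only proof I know of. It estimates the two- and four-point functions and constructs a Poissonian resampling dynamics. It then proves convergence to the stochastic heat equation, using an approximation of the Laplacian, a martingale central limit theorem and tightness in Skorokhod space. (Their paper also contains a fractional variant, which is not treated here.)

The statement of [AW, Theorem 1.4] needs one correction. The proof of [AW, Proposition 2.12] takes the Green function to be determined by its singularity, its harmonicity elsewhere, and its zero boundary values. This presupposes the following property of $D$.

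**(U)** The only integrable harmonic function on $D$ with zero boundary values is $0$.

Regularity does not imply (U), and the theorem cannot hold without it.

### Results

**Theorem 1.** *Let $h$ satisfy (A) and (B).*

1. *There is $c\ge0$ such that $h=\Gamma+R$, where $\Gamma$ has the law of $c$ times the GFF, $R$ is independent of $\Gamma$, and $R(\Delta g)=0$ almost surely for every $g\in\mathcal D$.*
2. *If (C) and (U) also hold, then $R=0$, so $h$ is $c$ times a GFF.*

**Proposition 2.**

- (a) *If (U) fails, then [AW, Theorem 1.4] is false on $D$, unless no field on $D$ satisfies its hypotheses.*
- (b) *On the three-quarter disc, which is a regular domain, (U) fails and that theorem is false.*
- (c) *(U) holds for Lipschitz domains with a uniform exterior ball condition. These include all convex domains and all $C^{1,1}$ domains, of any topology.*
- (d) *On every regular domain, (A) and (B) imply that $h$ is a multiple of the GFF if (C) is replaced by the following condition, which the GFF satisfies.*

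> **(C\*)** $\|h(p_n)\|_2\to0$ whenever the functions $p_n\in\mathcal D$ are nonnegative, satisfy the first two admissibility conditions, and have $|Gp_n|_\infty\to0$.

By (a), Theorem 1 gives the Aru–Woessner theorem on every domain where that theorem is true and not vacuous, under weaker assumptions on the field. What is new is the proof, part 1 of Theorem 1, and Proposition 2.

The whole proof of Theorem 1 is in Section 2 and uses no result of [AW]. Section 3 proves Proposition 2 and is not needed for Theorem 1.

### The idea and its sources

If $g$ is supported in $B$, then $h(\Delta g)=h^B(\Delta g)$. A partition of unity therefore writes any $h(\Delta g)$ *exactly* as a finite sum of conditionally centred variables attached to arbitrarily small balls. This one sum yields both Gaussianity and the covariance.

Step 1 below is Stein's method [St], in the characteristic-function form used by Bolthausen [Bo] and, for conditionally centred lattice fields, by Comets and Janžura [CJ]. Recovering $\varphi^B$ from test functions near $\partial B$ follows [BPR1, AP, AW]. Using symmetry of the covariance to show that a coefficient is constant is an idea of [AW]. Indexing the GFF by $H_0^1(D)$ is standard [Sh].

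## 2. Proof of Theorem 1

For $f,g\in\mathcal D$, put
$$W(g)=h(-\Delta g),\qquad b(g,f)=\mathbb E[W(g)h(f)].$$
If $g\in C_c^\infty(B)$ with $B=B(x,\varepsilon)$, then $W(g)=h^B(-\Delta g)$, because $\varphi^B$ is harmonic in $B$. Hence
$$\mathbb E[W(g)\mid\mathcal F_B]=0,\qquad \|W(g)\|_4\le C_x\varepsilon^{1+d/2}|\Delta g|_\infty. \tag{1}$$

**Lemma 3.** *For each $f\in\mathcal D$ there is a random variable $Y$ such that $h(f)-Y$ is $\mathcal F_B$-measurable and*
$$\|Y\|_4\le C_x\varepsilon^{1+d/2}\sup_B|f|,\qquad \mathbb E[W(g)Y\mid\mathcal F_B]=b(g,f)\quad\text{for all }g\in C_c^\infty(B). \tag{2}$$

One should think of $Y$ as $h^B(f)$. A proof is needed because (A) does not explicitly say that $\varphi^B$ is $\mathcal F_B$-measurable.

*Proof.* Translate so that $x=0$, and fix $z\in B$. Let $\rho_n$ be a smooth probability density supported in $(\varepsilon-1/n,\varepsilon)$. For large $n$, set
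$$p_n(y)=\rho_n(|y|)\,\frac{|y|^2-|z|^2}{|\mathbb S^{d-1}|\,|y|\,|y-z|^d}.$$
By Poisson's formula, $\int p_n=1$ and $\varphi^B(p_n)=\varphi^B(z)$. The sequence is admissible in $B$, since $|y-z|$ is bounded above and below on the supports. So (A3) gives $h(p_n)\to\varphi^B(z)$ in $L^2$. Thus $\varphi^B(z)$ is $\mathcal F_B$-measurable, and by Riemann sums so is $\varphi^B(k)$ for every $k\in C_c^\infty(B)$.

Choose $\theta_n\in C_c^\infty(B)$ with $0\le\theta_n\le1$ and $\theta_n=1$ on $B(0,\varepsilon-1/n)$. By (A2), the variables $Y_n=h^B(\theta_nf)$ obey the bound in (2). A subsequence therefore converges weakly in $L^4$ to some $Y$ obeying the same bound.

For each open $V\supset D\setminus B$, the variable
$$h(f)-Y_n=h((1-\theta_n)f)+\varphi^B(\theta_nf)$$
is measurable with respect to $h|_V$ for large $n$. Closed subspaces of $L^2$ are weakly closed, so $h(f)-Y$ is $\mathcal F_B$-measurable.

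Polarising (A1) gives $\mathbb E[W(g)Y_n\mathbf 1_E]=\mathbb E[W(g)Y_n]\,\mathbb P(E)$ for $E\in\mathcal F_B$, and this identity passes to the weak limit. Finally, $\mathbb E[W(g)Y]=b(g,f)$, because $W(g)$ is orthogonal to $h(f)-Y$ by (1). ∎

### The partition of unity

Fix $\chi\in C_c^\infty(B(0,1))$ with $\sum_{j\in\mathbb Z^d}\chi(\,\cdot-j/d)=1$. Fix $f,g\in\mathcal D$. For small $\varepsilon$, set
$$x_j=\varepsilon j/d,\qquad B_j=B(x_j,\varepsilon),\qquad g_j=g\cdot\chi\big((\,\cdot-x_j)/\varepsilon\big).$$
Keep only the $O(\varepsilon^{-d})$ indices with $g_j\ne0$. The corresponding balls lie in a fixed compact subset of $D$, and
$$g=\sum_jg_j,\qquad g_j\in C_c^\infty(B_j),\qquad |\Delta g_j|_\infty=O(\varepsilon^{-2}).$$
Implied constants may depend on $f$ and $g$, but never on $j$ or $\varepsilon$.

### Step 1. Gaussian integration by parts

We claim that
$$\mathbb E\big[W(g)e^{ih(f)}\big]=i\,b(g,f)\,\mathbb E\big[e^{ih(f)}\big]. \tag{3}$$

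Let $X_j=W(g_j)$ and $b_j=b(g_j,f)$, and let $Y_j$ be given by Lemma 3 for $f$ and $B_j$. By (1) and (2),
$$\|X_j\|_4=O(\varepsilon^{d/2-1}),\qquad\|Y_j\|_4=O(\varepsilon^{d/2+1}),\qquad b_j=O(\varepsilon^d).$$
The variable $\xi_j=e^{i(h(f)-Y_j)}$ is $\mathcal F_{B_j}$-measurable, so (1) and (2) also give
$$\mathbb E[\xi_j(X_j+iX_jY_j-ib_j)]=0.$$
Subtracting this from $\mathbb E[(X_j-ib_j)e^{ih(f)}]$, we get
$$\mathbb E\big[(X_j-ib_j)e^{ih(f)}\big]=\mathbb E\Big[\xi_j\Big(X_j(e^{iY_j}-1-iY_j)-ib_j(e^{iY_j}-1)\Big)\Big].$$
The right side has modulus at most
$$\tfrac12\mathbb E\big[|X_j|Y_j^2\big]+|b_j|\,\mathbb E|Y_j|=O(\varepsilon^{3d/2+1}).$$
Summing over $j$ shows that the two sides of (3) differ by $O(\varepsilon^{d/2+1})$. Neither side depends on $\varepsilon$, so they are equal.

### Step 2. The covariance

We claim that, for some $c\ge0$,
$$b(g,f)=c^2\int fg\qquad\text{for all }f,g\in\mathcal D. \tag{4}$$

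By (1), (2) and Cauchy–Schwarz,
$$|b(v,w)|\le C_{x_j}^2\,\varepsilon^{d+2}\,|\Delta v|_\infty\sup_{B_j}|w|\qquad\text{for }v\in C_c^\infty(B_j),\ w\in\mathcal D. \tag{5}$$
Let $\zeta\in\mathcal D$ equal $1$ near $\operatorname{supp}g$, and hence on every $B_j$ when $\varepsilon$ is small. By bilinearity,
$$b(g_j,f)-b(fg_j,\zeta)=b\big(g_j,\,f-f(x_j)\zeta\big)-b\big((f-f(x_j))g_j,\,\zeta\big).$$
On $B_j$ we have $f-f(x_j)=O(\varepsilon)$ and $\Delta\big((f-f(x_j))g_j\big)=O(\varepsilon^{-1})$. So (5) shows that both terms on the right are $O(\varepsilon^{d+1})$. Summing over $j$ and letting $\varepsilon\to0$ gives
$$b(g,f)=b(fg,\zeta).$$

Taking $f$ to be another such cutoff shows that $\ell(g):=b(g,\zeta)$ does not depend on the choice of $\zeta$. By (B), $\ell$ is a distribution on $D$. We have shown that $b(g,f)=\ell(fg)$.

Now $b(g,\Delta f)=-\mathbb E[W(g)W(f)]$ is symmetric in $f$ and $g$, so
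$$\ell(g\Delta f)=\ell(f\Delta g).$$
Choose $f$ to agree near $\operatorname{supp}g$ first with $1$, and then with a coordinate function $y_m$. This gives $\ell(\Delta g)=0$ and $\ell(y_m\Delta g)=0$ for every $g\in\mathcal D$. Therefore
$$2\ell(\partial_mg)=\ell(\Delta(y_mg))-\ell(y_m\Delta g)=0.$$
Since $D$ is connected, $\ell$ is a constant $\lambda$. Finally, $\lambda\int|\nabla g|^2=b(g,-\Delta g)=\mathbb E[W(g)^2]$, so $\lambda\ge0$. This proves (4).

### Step 3. Splitting off the GFF

Let $\psi(t)=\mathbb E\,e^{i(h(f)+tW(g))}$. Applying (3) and (4) with $f-t\Delta g$ in place of $f$ gives
$$\psi'(t)=-c^2\Big(\int fg+t\int|\nabla g|^2\Big)\psi(t).$$
Hence
$$\mathbb E\,e^{i(h(f)+W(g))}=\exp\Big(-c^2\int fg-\frac{c^2}2\int|\nabla g|^2\Big)\,\mathbb E\,e^{ih(f)}. \tag{6}$$
Since $\|W(g)\|_2^2=c^2\int|\nabla g|^2$, both $W$ and identity (6) extend by continuity to $g\in H_0^1(D)$. Define
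$$\Gamma(f)=W(Gf),\qquad R(f)=h(f)-\Gamma(f).$$
For $g\in\mathcal D$ we have $G\Delta g=-g$, so $R(\Delta g)=0$.

For $f,k\in\mathcal D$, take $g=G(k-f)$ in (6):
$$\mathbb E\,e^{i(\Gamma(k)+R(f))}=e^{-\frac{c^2}2\int kGk}\cdot\Big(e^{\frac{c^2}2\int fGf}\,\mathbb E\,e^{ih(f)}\Big).$$
Both $\Gamma$ and $R$ are linear, so this identity determines their joint law. Setting $f=0$ shows that $\Gamma$ has the law of $c$ times the GFF. The product form shows that $\Gamma$ and $R$ are independent. This proves part 1. Since $\Gamma$ is centred, it also gives
$$\|R(f)\|_2\le\|h(f)\|_2. \tag{7}$$

### Step 4. The boundary condition

Fix $k\in\mathcal D$ and let $u(f)=\mathbb E[R(k)R(f)]$. By (7),
$$|u(f)|\le\|R(k)\|_2\,\|h(f)\|_2.$$
So $u$ is a finite signed measure by (B), and it has zero boundary values by (C). Also $\Delta u=0$, so by Weyl's lemma $u$ is an integrable harmonic function. Property (U) now gives $u=0$. In particular $\mathbb E[R(k)^2]=u(k)=0$, which proves part 2. ∎

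## 3. The role of the domain: proof of Proposition 2

Write $\delta(y)=\operatorname{dist}(y,\mathbb R^d\setminus D)$.

### (a) Necessity of (U)

Let $u\neq0$ be an integrable harmonic function with zero boundary values. Suppose $h$ satisfies the hypotheses of [AW, Theorem 1.4]. Then so does $h+u$. Indeed, we add $u$ to each $\varphi^B$, which changes neither $h^B$ nor $\mathcal F_B$. The global moment bound and (C) follow from the triangle inequality.

The fields $h$ and $h+u$ cannot both be centred, so at least one is not a multiple of the GFF.

### (b) A counterexample

Let
$$D=\{\rho e^{i\theta}:0<\rho<1,\ 0<\theta<3\pi/2\},\qquad u=(\rho^{-2/3}-\rho^{2/3})\sin(2\theta/3).$$
This is a Lipschitz Jordan domain, so it is regular. The function $u$ is the classical singular harmonic function at a re-entrant corner (see, for example, [Mu]). It satisfies $0<u(y)\le|y|^{-2/3}$ and extends continuously by zero to $\partial D\setminus\{0\}$.

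Let $(p_n)$ be admissible. For small $t$, the level set $\{\delta=t\}$ consists of two segments and two circular arcs. Its length is at least $1$, and its length inside any disc of radius $s$ is at most $8\pi s$. The coarea formula and the comparability of $p_n$ on level sets therefore give, for large $n$,
$$\int_{B(z,s)}p_n\le8\pi Ms\int p_n\qquad\text{for all }z\text{ and }s.$$
Summing over dyadic annuli, we obtain
$$\int_{B(z,s)}|y-z|^{-2/3}p_n(y)\,dy\le Cs^{1/3}. \tag{8}$$
Outside $B(0,s)$, the function $u$ tends to zero uniformly at the boundary. Hence $\limsup_n\int up_n\le Cs^{1/3}$ for every $s>0$. So $u$ has zero boundary values, and (U) fails.

By (a), it remains to check that the GFF on $D$ satisfies the hypotheses of [AW].

By the Markov property [Sh], the GFF decomposes with $h^B$ a GFF in $B$ that is independent of $\mathcal F_B$. Scaling and Gaussianity give (A), and the limit condition with constant $a$. The global fourth moment bound holds because the Green kernel is integrable on $D\times D$.

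For (C), first note that
$$G(z,y)\le\tfrac1{2\pi}\log\frac2{|z-y|}\le C|z-y|^{-2/3}.$$
Moreover $G(z,y)\to0$ as $\delta(y)\to0$, uniformly over $|z-y|\ge s$. In the unit disc this follows from the explicit formula. It transfers to $D$ because the Riemann map extends to a homeomorphism of the closures. As above, (8) now gives $|Gp_n|_\infty\to0$. Hence $\int p_nGp_n\to0$, which is (C).

### (c) Domains satisfying (U)

Let $u$ be harmonic with zero boundary values, and let $f\in\mathcal D$. We show that $\int uf=0$.

Put $v=Gf$. For an exterior tangent ball $B(z,r_0)$, the function $r_0^{-d}-|y-z|^{-d}$ is nonnegative on $D$, and its Laplacian is at most a negative constant there. Comparison with multiples of these barriers gives $|v|\le C\delta$. Since $v$ is harmonic near $\partial D$, the interior gradient estimate then shows that $\nabla v$ is bounded.

For small $r$, choose a smooth cutoff $\theta_r$ equal to $0$ on $\{\delta\le2r\}$ and to $1$ on $\{\delta\ge3r\}$, with derivatives of order $m$ bounded by $O(r^{-m})$. Set
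$$f_r=f+\Delta(\theta_rv).$$
Then $\int uf=\int uf_r$. The function $f_r$ is supported in $\{2r\le\delta\le3r\}$, and $|f_r|\le K/r$ for some constant $K>0$.

We now dominate $f_r$ by admissible functions. For $k\ge1$, let
$$A_k=\{r+r/k\le\delta\le4r-r/k\}.$$
Mollification gives smooth functions $\omega_k$ with $\mathbf 1_{A_k}\le\omega_k\le\mathbf 1_{A_{k+1}}$, whose derivatives of each fixed order grow polynomially in $k$. Thus
$$w_r=r^{-1}\sum_{k\ge1}2^{-k}\omega_k\in\mathcal D.$$
The function $rw_r$ equals $1$ on $A_1$, lies in $[2^{-k},2^{1-k}]$ on $A_{k+1}\setminus A_k$, and vanishes off $\bigcup_kA_k$. So $w_r$ varies by a factor of at most $2$ on each level set of $\delta$. Its mass is bounded, because $\{0<\delta<4r\}$ has volume $O(r)$ in a Lipschitz domain.

Hence $w_r$ is admissible along any sequence $r\to0$. So is $w_r+f_r/(2K)$, which lies between $w_r/2$ and $3w_r/2$. Testing $u$ against both and subtracting gives $\int uf=\int uf_r\to0$.

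### (d) All regular domains

The GFF satisfies (C\*) because $\int p_nGp_n\le|Gp_n|_\infty\int p_n$.

Conversely, assume (A), (B) and (C\*), and let $R$ be as in Theorem 1. Every test function is a difference of nonnegative test functions. So it suffices to show that $R(f)=0$ when $f\ge0$ and $f\not\equiv0$.

The function $v=Gf$ is smooth and positive, and it tends to zero at $\partial D$ by regularity. Choose a smooth convex function $\beta_n$ that vanishes on $(-\infty,1/(2n)]$ and has slope $1$ on $[1/n,\infty)$. Then $\beta_n(v)\in\mathcal D$, and
$$p_n:=f+\Delta\beta_n(v)=(1-\beta_n'(v))f+\beta_n''(v)|\nabla v|^2\ge0.$$
This function has mass $\int f$ and is supported in $\{v\le1/n\}$. Also $Gp_n=v-\beta_n(v)$ takes values in $[0,1/n]$. By (7) and (C\*),
$$\|R(f)\|_2=\|R(p_n)\|_2\le\|h(p_n)\|_2\longrightarrow0.\qquad∎$$
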